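\documentclass{amsart}

\usepackage{amssymb,mathtools,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Extension from two to three dimensions]{Extension of homeomorphisms of finite distortion from two to three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{mapping of finite distortion, David homeomorphism, quasiconformal extension, visual extension, hyperbolic space}
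\subjclass[2020]{Primary 30C65; Secondary 30C62, 30F40.}

\begin{abstract}
Ahlfors proved that quasiconformal maps of the $2$-sphere extend quasiconformally to space. We prove a corresponding theorem for maps of unbounded dilatation. Every homeomorphism of the sphere with integrable dilatation extends to a diffeomorphism of the ball whose dilatation is bounded, at each point, by a fixed power of the visual average of the boundary dilatation. For David homeomorphisms, and more generally under a divergence condition, the extension can be taken conformally natural and volume-preserving in the hyperbolic metric, and its pointwise bi-Lipschitz constant is at most a constant multiple of that average. This linear bound is optimal. It follows that every David homeomorphism extends to a homeomorphism $F$ of the $3$-sphere for which $\exp(qK_F^{1/3})$ is integrable for some $q>0$. No exponent larger than $1/2$ can replace $1/3$.
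\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with extending homeomorphisms of the $2$-sphere to space, with control of the distortion, when the given map is not quasiconformal. For quasiconformal maps the extension problem was solved by Beurling and Ahlfors \cite{BA} on the line, by Ahlfors \cite{Ah64} in the plane, by Carleson \cite{Ca} in dimension three, and by Tukia and V\"ais\"al\"a \cite{TV} in general. The passage from two to three dimensions is of special interest, because it turns deformations of Kleinian groups into deformations of hyperbolic $3$-manifolds.

In the plane, much of the quasiconformal theory survives when the dilatation is only exponentially integrable \cite{Da,AIM}. Such maps are now a standard tool for producing parabolic dynamical systems and Kleinian groups; see \cite{LMMN}. The Beurling--Ahlfors theorem has several counterparts in this setting \cite{CCH,Za,KN}, but to our knowledge the theorem of Ahlfors has had none. We provide one here.

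Let $\B$ be the unit ball of $\R^3$, let $\Sp=\partial\B$, and let $\sigma$ be area measure on $\Sp$, normalized to have mass $1$. An orientation-preserving homeomorphism $f$ between Riemannian $n$-manifolds has \textit{finite distortion} if $f\in W^{1,1}_{\mathrm{loc}}$ and $\|Df\|^n\leq KJ_f$ a.e.\ for a finite function $K\geq1$. The least such function is the \textit{dilatation} $K_f$. A homeomorphism of $\Sp$ of finite distortion is a \textit{David homeomorphism} if $e^{pK_f}\in L^1(\sigma)$ for some $p>0$.

We give $\B$ the hyperbolic metric $2|dx|/(1-|x|^2)$, with distance $d$, and we mark hyperbolic norms with the subscript $h$. The \textit{hyperbolic distortion} of a local diffeomorphism $F$ of $\B$ is
$$L_F(x)=\max\{\|DF(x)\|_h,\ \|DF(x)^{-1}\|_h\}.$$
One always has $K_F\leq L_F^4$, and $K_F\leq L_F^3$ if $F$ preserves hyperbolic volume. By a \textit{smooth extension} of $f$ we mean a homeomorphism of $\overline\B$ that equals $f$ on $\Sp$ and is a $C^\infty$ diffeomorphism of $\B$.

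\begin{theorem}\label{theorem:david}
Every David homeomorphism $f$ of $\Sp$ has a smooth extension $F$ that preserves hyperbolic volume and satisfies
$$L_F(x)=O(d(0,x))\ \text{ as } |x|\to1\qquad\text{and}\qquad \int_\B e^{qL_F}\,dx<\infty$$
for some $q>0$. After reflection in $\Sp$, it becomes a homeomorphism of finite distortion of the sphere $\R^3\cup\{\infty\}$ for which $\exp(qK_F^{1/3})$ is integrable.
\end{theorem}

This is a special case of the next result. Let $\M$ be the group of orientation-preserving M\"obius transformations of $\overline\B$. An assignment $f\mapsto E(f)$ is \textit{conformally natural} if $E(\gamma\circ f\circ\gamma')=\gamma\circ E(f)\circ\gamma'$ for all $\gamma,\gamma'\in\M$.

\begin{theorem}\label{theorem:convex}
There is an absolute constant $C_0$ with the following property. Let $\Phi\colon[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with
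\begin{align}\label{eq:Phi}
\int_1^\infty\frac{\log\Phi(t)}{t^2}\,dt=\infty.
\end{align}
Then every homeomorphism $f$ of $\Sp$ of finite distortion with $\Phi(K_f)\in L^1(\sigma)$ has a conformally natural smooth extension $F$ that preserves hyperbolic volume and satisfies
$$\int_\Sp\Phi\big(C_0^{-1}L_F(r\zeta)\big)\,d\sigma(\zeta)\leq\int_\Sp\Phi(K_f)\,d\sigma,\qquad 0\leq r<1.$$
\end{theorem}

Condition \eqref{eq:Phi} is familiar from the existence theory for the Beltrami equation \cite[Chapter 20]{AIM}. It includes subexponential growth, where $\log\Phi(t)$ is comparable to $t/\log t$. Naturality has the following immediate consequence.

\begin{corollary}\label{corollary:kleinian}
If a David homeomorphism conjugates two discrete torsion-free subgroups $\Gamma,\Gamma'$ of $\M$, then it induces a volume-preserving diffeomorphism $\B/\Gamma\to\B/\Gamma'$ whose hyperbolic distortion grows at most linearly with the distance from a base point.
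\end{corollary}

The next theorem shows that linear growth is the best possible, and that the dilatation of an extension cannot in general be exponentially integrable.

\begin{theorem}\label{theorem:sharp}
\begin{enumerate}[\upshape(i)]
\item For each $K\geq1$ there is a $K$-quasiconformal map of $\Sp$ all of whose smooth extensions satisfy $\sup L_F\geq K$.
\item There is a David homeomorphism of $\Sp$ that has no smooth extension with $L_F(x)=o(d(0,x))$ as $|x|\to1$. Moreover, if a homeomorphic extension $F$ of this map has finite distortion in $\B$ and $\exp(qK_F^\beta)\in L^1(\B)$ for some $q,\beta>0$, then $\beta\leq1/2$.
\end{enumerate}
\end{theorem}

We prove Theorems \ref{theorem:david}, \ref{theorem:convex}, and \ref{theorem:sharp} in Section \ref{section:consequences}.

Before stating the estimate behind these results, we describe what was known. On the line, Karafyllia and Ntalampekos \cite{KN} bounded the dilatation of the Beurling--Ahlfors extension pointwise by an average of the symmetric distortion of the boundary map. They deduced convex integrability statements by Jensen's inequality, and we deduce Theorem \ref{theorem:convex} in the same way. In higher dimensions, averaging the boundary map can destroy injectivity \cite{La}. Hencl, Koski, and Onninen \cite{HKO} constructed piecewise linear Sobolev extensions from $\Sp$ to $\B$, and obtained extensions of integrable inner distortion under a summability condition on $f^{-1}$. Their theorem concerns the $L^1$ level, where our estimates do not replace it. It gives neither pointwise bounds nor higher integrability.

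For $K$-quasiconformal maps there is a construction due to Reimann \cite{Re}, based on work of Ahlfors \cite{Ah75} and Thurston \cite[Chapter 11]{Th}. One embeds the map in a flow, extends the generating vector fields to $\B$ by visual averaging, and integrates. This gives a volume-preserving $K^{3/2}$-bi-Lipschitz extension; see \cite[Appendix B]{Mc} and \cite{BB}. The flow runs for time $\log K$, so this estimate says nothing when $K_f$ is unbounded.

Our main theorem replaces the supremum of $K_f$ by its \textit{visual average}
$$\K_f(x)=\int_\Sp K_f\,d\sigma_x,\qquad d\sigma_x=P(x,\cdot)^2\,d\sigma,\qquad P(x,\zeta)=\frac{1-|x|^2}{|x-\zeta|^2}.$$
Here $\sigma_x$ is the probability measure obtained by viewing $\Sp$ from the point $x\in\B$.

\begin{theorem}\label{theorem:main}
There is an absolute constant $C_0\geq1$ such that the following statements hold for all homeomorphisms $f$ of $\Sp$ of finite distortion with $K_f\in L^1(\sigma)$.
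\begin{enumerate}[\upshape(i)]
\item One can assign to $f$, in a conformally natural way, a smooth embedding $F\colon\B\to\B$ that preserves hyperbolic volume and satisfies
\begin{align}\label{eq:main}
L_F(x)-1\leq C_0\big(\K_f(x)-1\big),\qquad x\in\B.
\end{align}
This embedding is onto, and is a smooth extension of $f$, whenever
\begin{align}\label{eq:divergence}
\int_0^\infty\frac{dr}{\max\{\K_f(x):d(0,x)=r\}}=\infty.
\end{align}
\item Without assuming \eqref{eq:divergence}, the map $f$ has a smooth extension $F$ with
$$\|DF(x)^{-1}\|_h\leq C_0\K_f(x)\quad\text{and}\quad\|DF(x)\|_h\leq C_0\K_f(x)^4,\qquad x\in\B.$$
In particular, $K_F\leq C_0^4\K_f^{10}$.
\end{enumerate}
\end{theorem}

By Theorem \ref{theorem:sharp}(i), the right side of \eqref{eq:main} cannot be replaced by a sublinear function of $\K_f$.

We prove Theorem \ref{theorem:main} in Section \ref{section:proof}. We truncate the dilatation of the \textit{inverse} map at height $e^s$ and run Reimann's flow for all $s\in[0,\infty)$. The main point is that the trajectory ending at $x$ accumulates only bounded distortion after time $\log\K_f(x)+O(1)$. This follows from a rigidity estimate for nearly conformal maps of the sphere, due to Bernand-Mantel, Muratov, and Simon \cite{BMS}. For part (ii) we add an inward drift that prevents trajectories from escaping to the boundary.

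Two of our exponents are not known to be sharp, and we leave them as questions.

\begin{question}
What is the supremum of the exponents $\beta$ such that every David homeomorphism has an extension with $\exp(qK_F^\beta)\in L^1(\B)$ for some $q>0$?
\end{question}

Theorems \ref{theorem:david} and \ref{theorem:sharp} place it in $[1/3,1/2]$.

\begin{question}
Can the exponent $4$ in Theorem \ref{theorem:main}(ii) be lowered to $1$?
\end{question}

\section{Proof of the main theorem}\label{section:proof}

Section \ref{section:visual} collects estimates for the extension of vector fields. In Sections \ref{section:truncation} and \ref{section:trajectories} we construct the flow and estimate its trajectories, and in Section \ref{section:conclusion} we prove the theorem. We write $\|\cdot\|$ for the norm of $L^2(\sigma)$.

\subsection{The visual extension}\label{section:visual}

We use the following standard properties of $P$.
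\begin{enumerate}[label={(P\arabic*)}]
\item\label{P1} If $\gamma\in\M$, then $\gamma_*\sigma_x=\sigma_{\gamma(x)}$. If $\gamma(x)=0$, then $|\gamma'|=P(x,\cdot)$ on $\Sp$.
\item\label{P2} The hyperbolic gradient of $\log P(\cdot,\zeta)$ has length $1$. In particular, $P(x,\zeta)\leq e^{d(x,y)}P(y,\zeta)$.
\item\label{P3} $\int_\Sp P(x,\cdot)P(y,\cdot)\,d\sigma=d(x,y)/\sinh d(x,y)$.
\end{enumerate}
The last integral is M\"obius invariant and is elementary when $y=0$.

The \textit{M\"obius fields} are the vector fields on $\overline\B$ that generate $\M$. They have the form $X_a(x)+Rx$, where $a\in\R^3$, the matrix $R$ is skew-symmetric, and
$$X_a(x)=(1+|x|^2)a-2\langle a,x\rangle x.$$
On $\Sp$ we have $X_a=2a^T$, where $a^T(\zeta)=a-\langle a,\zeta\rangle\zeta$.

The \textit{visual extension} of a continuous tangent field $v$ on $\Sp$ is the field $\ex(v)$ on $\B$ determined by
$$\ex(v)(0)=\frac34\int_\Sp v\,d\sigma\qquad\text{and}\qquad\ex(\gamma_*v)=\gamma_*\ex(v),\quad\gamma\in\M.$$
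It reproduces the M\"obius fields. By \ref{P1}, it is given by a smooth kernel of norm at most $\frac34(1-|x|^2)P(x,\zeta)^3\leq3P(x,\zeta)^2$. Hence
\begin{align}\label{eq:sup}
|\ex(v)(x)|\leq3\int_\Sp|v|\,d\sigma_x,
\end{align}
and each derivative of $\ex(v)$ is $O(\|v\|_\infty)$ on compact subsets of $\B$. Subtracting a M\"obius field that agrees with $v$ at a given point of $\Sp$, we see from \eqref{eq:sup} that $\ex(v)$ extends continuously to $\overline\B$ with boundary values $v$.

For $v\in W^{1,2}$, let $Sv$ be the symmetric trace-free part of the covariant derivative $\nabla v$. Its eigenvalues are $\pm|\bar\partial v|$, where $\bar\partial v$ is computed in any conformal coordinate. Given a measurable set $E\subset\Sp$, we call $v$ \textit{$E$-admissible} if it is continuous, lies in $W^{1,2}$, and satisfies $2|\bar\partial v|\leq\chi_E$ a.e. By the Cauchy--Pompeiu formula, such a field has modulus of continuity $O(t\log(1/t))$, with a constant depending only on $\|v\|_\infty$. Thus Osgood's uniqueness theorem applies to bounded time-dependent families of admissible fields.

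The \textit{strain} of a smooth field $V$ on $\B$ in the direction of a hyperbolic unit vector $\theta$ is $\Sigma V(\theta)=\langle\nabla_\theta V,\theta\rangle_h$. We write $|\Sigma V|(x)$ for the maximum of $|\Sigma V(\theta)|$ over unit vectors at $x$. The next lemma is in substance due to Ahlfors and Reimann \cite{Ah75,Re}; see also \cite[Appendix B]{Mc}. We give the computation because the constant $1$ determines the exponent in \eqref{eq:main}.

\begin{lemma}\label{lemma:strain}
If $v$ is $E$-admissible, then $V=\ex(v)$ has zero hyperbolic divergence and
$$|\Sigma V|(x)\leq\min\left\{1,\tfrac32\sigma_x(E)\right\}.$$
\end{lemma}

\begin{proof}
By naturality we may take $x=0$. There the Christoffel symbols vanish, so the strain in the direction of a Euclidean unit vector $a$ is $\langle DV(0)a,a\rangle$. We claim that
\begin{align}\label{eq:strain}
\langle DV(0)a,a\rangle=3\int_\Sp Sv(a^T,a^T)\,d\sigma.
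\end{align}
It suffices to prove this for smooth $v$. Put $\ell(\zeta)=\langle a,\zeta\rangle$ and $I=\int\ell\langle v,a^T\rangle\,d\sigma$. We have $a^T=\nabla\ell$, $\nabla a^T=-\ell\,\mathrm{Id}$, and $|a^T|^2=1-\ell^2$. Integration by parts gives
$$\int\langle\nabla_{a^T}v,a^T\rangle\,d\sigma=3I\qquad\text{and}\qquad\frac12\int(\dv v)|a^T|^2\,d\sigma=I.$$
So the right side of \eqref{eq:strain} is $6I$. On the other hand, differentiating the naturality relation gives $[X_a,V]=\ex([2a^T,v])$. Since $X_a(0)=a$ and $DX_a(0)=0$, we obtain
$$\langle DV(0)a,a\rangle=\frac32\int\langle\nabla_{a^T}v+\ell v,a^T\rangle\,d\sigma=6I.$$
This proves \eqref{eq:strain}. Summing over an orthonormal basis shows that the divergence vanishes, because $Sv$ is trace-free. Finally, the right side of \eqref{eq:strain} has modulus at most $\frac32\int_E(1-\ell^2)\,d\sigma$, and $\int_\Sp(1-\ell^2)\,d\sigma=2/3$.
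\end{proof}

\begin{lemma}\label{lemma:decomposition}
Let $v$ be $E$-admissible and put $a=\ex(v)(0)$. Then $v(\zeta)=2a^T(\zeta)+R\zeta+w(\zeta)$, where $R$ is skew-symmetric and
$$\|w\|_\infty\leq\min\left\{\frac{3\pi}{8},\ 2\sigma(E)^{1/2}\right\},\qquad\|\dv w\|\leq C\sigma(E)^{1/2},$$
for an absolute constant $C$.
\end{lemma}

\begin{proof}
The field $v-2a^T$ has mean zero, so it is orthogonal in $L^2$ to all fields $b^T$, $b\in\R^3$. So are the rotation fields. Let $R\zeta$ be the orthogonal projection of $v-2a^T$ onto the rotation fields. The remainder $w$ is then $E$-admissible and orthogonal to all M\"obius fields. These form the kernel of the elliptic operator $\bar\partial$, so $\|w\|_{W^{1,2}}\leq C\|\bar\partial w\|$. This gives the second estimate.

For the first, use a stereographic coordinate $z$ centered at an arbitrary point, in which $d\sigma=\pi^{-1}(1+|z|^2)^{-2}dA$. Orthogonality to the constant fields means that $\int w(1+|z|^2)^{-4}\,dA=0$. We test the identity
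$$\bar\partial\,\frac{1}{z(1+|z|^2)^3}=\pi\delta_0-\frac{3}{(1+|z|^2)^4}$$
against $w$, which is $O(|z|^2)$ at infinity. It follows that the spherical length of $w$ at the chosen point is
$$2|w(0)|\leq\frac1\pi\int\frac{2|\bar\partial w|\,dA}{|z|(1+|z|^2)^3}\leq\int_E\frac{d\sigma}{|z|(1+|z|^2)}\leq\int_0^{\sigma(E)}\frac{(1-t)^{3/2}}{t^{1/2}}\,dt.$$
In the last step we replaced $E$ by a centered disk of the same measure and put $t=|z|^2/(1+|z|^2)$. The last integral is at most $2\sigma(E)^{1/2}$, and it equals $3\pi/8$ when $\sigma(E)=1$.
\end{proof}

\subsection{Truncation of the inverse map}\label{section:truncation}

For the rest of Section \ref{section:proof} we fix $f$ as in Theorem \ref{theorem:main} and write $g=f^{-1}$ and $\K=\K_f$. Hencl and Koskela \cite{HK06} proved that the inverse of a planar homeomorphism of finite distortion with integrable dilatation lies in $W^{1,2}_{\mathrm{loc}}$ and has finite distortion. A planar $W^{1,2}$ homeomorphism is differentiable a.e., maps null sets to null sets, and obeys the change of variables formula; see \cite{AIM,HK14}.

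Let $\mathcal R$ be the Borel set where $g$ is differentiable with $J_g>0$. Then $K_g=K_f\circ g$ on $\mathcal R$, and $Dg=0$ a.e.\ off $\mathcal R$. Off $\mathcal R$ we set $K_g=1$ and take the Beltrami coefficient $\mu_g$ to be zero. For $s\geq0$, let
$$A_s=\{K_g>e^s\},\qquad\mu_s=\begin{cases}\tanh(s/2)\,\mu_g/|\mu_g|&\text{on }A_s,\\ \mu_g&\text{elsewhere.}\end{cases}$$
A \textit{truncation family} is a family $(g_s)_{s\geq0}$ of quasiconformal homeomorphisms of $\Sp$ such that $g_s$ has Beltrami coefficient $\mu_s$ and each path $s\mapsto g_s(\zeta)$ is locally Lipschitz. Thus $K_{g_s}=\min\{K_g,e^s\}$ and $g_0\in\M$. Two truncation families differ by postcomposition with a locally Lipschitz path in $\M$.

\begin{lemma}\label{lemma:generator}
Truncation families exist. Each has a generator, that is, a measurable family of $g_s(A_s)$-admissible fields $v_s$, locally bounded in $s$, such that for every $\zeta$ we have $\partial_sg_s(\zeta)=v_s(g_s(\zeta))$ for a.e.\ $s$.
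\end{lemma}

\begin{proof}
Identify $\Sp$ with the Riemann sphere. The quasiconformal map that fixes $0,1,\infty$ and has a small coefficient $\nu$ is $z+\mathcal L\nu(z)+O(\|\nu\|_\infty^2)$, locally uniformly in $z$, where
$$\mathcal L\nu(z)=-\frac1\pi\int\nu(\zeta)\frac{z(z-1)}{\zeta(\zeta-1)(\zeta-z)}\,dA(\zeta).$$
Here $\mathcal L\nu$ is a continuous $W^{1,2}$ field on the sphere, of spherical length $O(\|\nu\|_\infty)$, with $\bar\partial\mathcal L\nu=\nu$; see \cite[Chapter V]{Ah06}.

Let $g_s$ be the map with coefficient $\mu_s$ that fixes $0,1,\infty$. For $t>s$, the coefficient of $g_t\circ g_s^{-1}$ at $g_s(\zeta)$ has argument independent of $t$ and modulus
$$\tanh\left(\tfrac12\big(\min\{\log K_g(\zeta),t\}-s\big)_+\right).$$
Divided by $t-s$, it converges boundedly a.e., as $t\downarrow s$, to a coefficient $\nu_s$ of modulus $\frac12\chi_{g_s(A_s)}$. Hence the paths $g_s(\zeta)$ are locally Lipschitz, and by dominated convergence their right derivatives are given by the field $v_s=\mathcal L\nu_s$. This field is jointly measurable, as a limit of difference quotients.

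Any other truncation family has the form $\gamma_s\circ g_s$, with generator
\begin{align}\label{eq:gauge}
(\gamma_s)_*v_s+(\partial_s\gamma_s)\circ\gamma_s^{-1}.
\end{align}
The second term is a M\"obius field, which does not affect admissibility.
\end{proof}

Given a truncation family, we put
$$V_s=\ex(v_s)\qquad\text{and}\qquad m_s(z)=\sigma_z(g_s(A_s)),\quad z\in\B.$$
By Lemma \ref{lemma:strain}, the strain of $V_s$ is controlled by $m_s$.

We will integrate fields $U_s=V_s+W_s$, where $W_s$ is measurable in $s$ and smooth in $\B$, has locally bounded spatial derivatives, and has bounded hyperbolic length and bounded strain. Integrating the strain along the geodesic from $0$ to $z$ shows that the radial component of $U_s(z)$ is $O(1+d(0,z))$, locally uniformly in $s$. So trajectories in $\B$ do not reach $\Sp$ in finite time, forwards or backwards. Let $G_s$ be the family of diffeomorphisms of $\B$ defined by
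\begin{align}\label{eq:flow}
\partial_sG_s=U_s\circ G_s,\qquad G_0=g_0\in\M.
\end{align}
The field $U_s$ is continuous on $\overline\B$ and equals $v_s$ on $\Sp$. By the above and Osgood's theorem, its trajectories in $\overline\B$ are unique. By the Arzel\`a--Ascoli theorem they therefore depend continuously on the initial point. Thus $G_s$ is a smooth extension of $g_s$. When $W_s=0$, formula \eqref{eq:gauge} shows that replacing $g_s$ by $\gamma_s\circ g_s$ replaces $G_s$ by $\gamma_s\circ G_s$.

We will also view the family from a moving point. If $z(s)$ is a locally Lipschitz curve in $\B$, choose a locally Lipschitz path $\gamma_s\in\M$ with $\gamma_s(z(s))=0$. We call $\hat g_s=\gamma_s\circ g_s$ the family \textit{centered at $z$}. Its generator $\hat v_s$ is admissible for a set of $\sigma$-measure $m_s(z(s))$. Differentiating $\gamma_s(z(s))=0$ and using \eqref{eq:gauge}, we get
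\begin{align}\label{eq:centered}
\ex(\hat v_s)(0)=D\gamma_s\big(V_s(z(s))-z'(s)\big)\quad\text{for a.e.\ }s.
\end{align}

\subsection{Estimates along trajectories}\label{section:trajectories}

Write $g_\infty=g$. For $s\in[0,\infty]$ and $z\in\B$ define
$$\phi_s(z)=P(z,g_s(\cdot))\,J_{g_s}^{1/2}\in L^2(\sigma).$$
The embedding $z\mapsto P(z,\cdot)$ of hyperbolic space into $L^2$ is the one used by Besson, Courtois, and Gallot \cite{BCG}. We have composed it with the isometry $u\mapsto(u\circ g_s)J_{g_s}^{1/2}$. Replacing $g_s$ and $z$ by $\gamma\circ g_s$ and $\gamma(z)$ changes neither $\phi_s(z)$ nor $m_s(z)$. We have $m_s(z)=\|\phi_s(z)\chi_{A_s}\|^2$. Since $1/\sinh1<7/8$, property \ref{P3} gives
\begin{align}\label{eq:close}
\|\phi_s(z)-\phi_s(z')\|\leq1/2\quad\Longrightarrow\quad d(z,z')\leq1.
\end{align}

For $x\in\B$ we define $\eps_s(x)\geq0$ by
$$\eps_s(x)^2=e^{-s}\int_{\{K_f>e^s\}}K_f\,d\sigma_x.$$
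On the set of integration $K_f\leq(K_f-1)/(1-e^{-s})$. This and Fubini's theorem give
\begin{align}\label{eq:eps}
\eps_s(x)^2\leq\frac{\K(x)-1}{e^s-1}\qquad\text{and}\qquad\int_0^\infty\eps_s(x)^2\,ds=\K(x)-1.
\end{align}

The rigidity estimate we need is the following. Maps into $\Sp$ are regarded as maps into $\R^3$, and $|\cdot|$ is the Hilbert--Schmidt norm.

\begin{theorem}[{\cite{BMS}; see also \cite[Theorem 1.1]{To}}]\label{theorem:rigidity}
There is an absolute constant $C$ such that for every $H\in W^{1,2}(\Sp,\Sp)$ of degree one there exists $M\in\M$ with
$$\int_\Sp|DH-DM|^2\,d\sigma\leq C\left(\frac12\int_\Sp|DH|^2\,d\sigma-1\right).$$
\end{theorem}

\begin{lemma}\label{lemma:static}
There are absolute constants $C_1,C_2\geq1$ such that the following hold for all $x\in\B$ and $0\leq s<\infty$.
\begin{enumerate}[\upshape(i)]
\item There exists $z_*\in\B$ with $\|\phi_s(z_*)-\phi_\infty(x)\|\leq C_1\eps_s(x)$.
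\item If $\|\phi_s(z)-\phi_\infty(x)\|\leq1/4$, then $m_s(z)\leq C_2\eps_s(x)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
After postcomposing $g$ with an element of $\M$, we may assume that $x=0$. Write $\eps=\eps_s(0)$. The map $H_s=g\circ g_s^{-1}$ is a $W^{1,2}$ homeomorphism of degree one, because $g_s$ is quasiconformal. Almost everywhere off $g_s(A_s)$ its differential is conformal or zero, and on $g_s(A_s)$ its dilatation is $e^{-s}K_f\circ H_s$. Hence
$$\int_\Sp\left(\tfrac12|DH_s|^2-J_{H_s}\right)d\sigma\leq\frac12\int_{g_s(A_s)}e^{-s}(K_f\circ H_s)J_{H_s}\,d\sigma\leq\frac{\eps^2}{2}.$$
Since $\int J_{H_s}\,d\sigma=1$, Theorem \ref{theorem:rigidity} provides $M_s\in\M$ with
\begin{align}\label{eq:rigid}
\|DH_s-DM_s\|\leq C_1\eps.
\end{align}
Both singular values of $DH_s$ are within $|DH_s-DM_s|$ of $|M_s'|$, and so is their geometric mean. With $z_*=M_s^{-1}(0)$ we get $\|J_{H_s}^{1/2}-P(z_*,\cdot)\|\leq C_1\eps$. Changing variables by $g_s$ gives (i).

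Part (ii) is trivial if $C_1\eps>1/4$, since $m_s\leq1$. Otherwise $d(z,z_*)\leq1$ by \eqref{eq:close}. Also $\|\phi_\infty(0)\chi_{A_s}\|^2=\sigma(g(A_s))\leq\eps^2$. By \ref{P2},
$$m_s(z)^{1/2}\leq e\,\|\phi_s(z_*)\chi_{A_s}\|\leq e(C_1+1)\eps.\qedhere$$
\end{proof}

We say that a locally Lipschitz curve $z$ in $\B$ is an \textit{approximate trajectory} if
$$|z'(s)-V_s(z(s))|_h\leq5\,m_s(z(s))^{1/12}\quad\text{for a.e.\ }s.$$
The error term leaves room for the drift used in Theorem \ref{theorem:main}(ii).

\begin{lemma}\label{lemma:speed}
There is an absolute constant $C_3$ such that every approximate trajectory on an interval $[s,t]$ satisfies
$$\|\phi_t(z(t))-\phi_s(z(s))\|\leq C_3\int_s^tm_\tau(z(\tau))^{1/12}\,d\tau.$$
\end{lemma}

\begin{proof}
Pass to the family centered at $z$ and put $H=\hat g_t\circ\hat g_s^{-1}$. The left side equals $\|J_H^{1/2}-1\|$. By \eqref{eq:centered} and Lemma \ref{lemma:decomposition}, we have $\|\dv\hat v_\tau\|\leq Cm_\tau(z(\tau))^{1/12}$. It therefore suffices to show that
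\begin{align}\label{eq:hellinger}
\|J_H^{1/2}-1\|\leq\frac12\int_s^t\|\dv\hat v_\tau\|\,d\tau.
\end{align}
For spatially smooth fields $u_\tau$ with flow $\Psi_\tau$ this is clear, since
$$\partial_\tau J_{\Psi_\tau}^{1/2}=\tfrac12\big((\dv u_\tau)\circ\Psi_\tau\big)J_{\Psi_\tau}^{1/2}$$
has norm $\frac12\|\dv u_\tau\|$.

In general, average the rotated fields $Q_*\hat v_\tau$ against a smooth approximate identity on $SO(3)$. This gives smooth fields that converge uniformly to $\hat v_\tau$, and it does not increase the norm of the divergence. By uniqueness of trajectories, their flows $H_n$ from time $s$ to time $t$ converge uniformly to $H$. Hence $J_{H_n}\sigma\to J_H\sigma$ weakly. Along a subsequence, $J_{H_n}^{1/2}$ converges weakly in $L^2$ to a function $u$. By lower semicontinuity, $\int\varphi u^2\,d\sigma\leq\int\varphi J_H\,d\sigma$ for every continuous $\varphi\geq0$, so $u\leq J_H^{1/2}$. Thus
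$$\|J_H^{1/2}-1\|^2=2-2\int J_H^{1/2}\,d\sigma\leq2-2\int u\,d\sigma=\lim_{n\to\infty}\|J_{H_n}^{1/2}-1\|^2,$$
and \eqref{eq:hellinger} follows.
\end{proof}

Fix an absolute constant $B\geq C_2$ with $12C_3(C_2/B)^{1/12}\leq1/16$, and put
$$s(x)=\log\big(1+B(\K(x)-1)\big).$$
For $s\geq s(x)$ we have $e^s-1\geq e^{s-s(x)}(e^{s(x)}-1)$, so \eqref{eq:eps} gives
\begin{align}\label{eq:epsdecay}
\eps_s(x)^2\leq B^{-1}e^{s(x)-s},\qquad s\geq s(x).
\end{align}

\begin{lemma}\label{lemma:trap}
Let $z$ be an approximate trajectory on $[s(x),T]$, and suppose that $\eta=\|\phi_T(z(T))-\phi_\infty(x)\|\leq1/8$. Then for all $s\in[s(x),T]$,
$$\|\phi_s(z(s))-\phi_\infty(x)\|\leq\eta+\tfrac1{16}e^{(s(x)-s)/12}\quad\text{and}\quad m_s(z(s))\leq C_2\eps_s(x)^2\leq e^{s(x)-s}.$$
\end{lemma}

\begin{proof}
The function $\Delta(s)=\|\phi_s(z(s))-\phi_\infty(x)\|$ is continuous by Lemma \ref{lemma:speed}. Let $[t,T]$ be the largest subinterval ending at $T$ on which $\Delta\leq1/4$. On it the second estimate holds by Lemma \ref{lemma:static}(ii) and \eqref{eq:epsdecay}. Lemma \ref{lemma:speed} then gives
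$$\Delta(s)\leq\eta+C_3(C_2/B)^{1/12}\int_s^\infty e^{(s(x)-\tau)/12}\,d\tau\leq\eta+\tfrac1{16}e^{(s(x)-s)/12}.$$
In particular $\Delta(t)<1/4$, which forces $t=s(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}}\label{section:conclusion}

The proof has six steps.

\medskip\noindent
\textit{Step 1:} We construct a truncation family such that, as $s\to\infty$,
\begin{align}\label{eq:good}
m_s(0)=O(e^{-s}),\quad\|v_s\|_\infty=O(e^{-s/2}),\quad\phi_s(0)\to\phi_\infty(0),\quad g_s\to g\ \text{uniformly}.
\end{align}
The implied constants may depend on $f$.

Start with any truncation family. For each large integer $n$, Lemma \ref{lemma:static}(i) gives a trajectory $z_n$ of $V_s$ with $\|\phi_n(z_n(n))-\phi_\infty(0)\|\leq C_1\eps_n(0)$, and this tends to $0$. By Lemma \ref{lemma:trap} and \eqref{eq:close}, the points $z_n(s(0))$ lie in a compact subset of $\B$. So a subsequence of the $z_n$ converges to a trajectory $z$, and by Lemma \ref{lemma:trap},
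$$\phi_s(z(s))\to\phi_\infty(0)\qquad\text{and}\qquad m_s(z(s))=O(e^{-s}).$$
Pass to the family centered at $z$. By \eqref{eq:centered} and Lemma \ref{lemma:decomposition}, its generator is $R_s\zeta+w_s(\zeta)$ with $\|w_s\|_\infty=O(e^{-s/2})$. Let $Q_s\in SO(3)$ solve $Q_s'=-Q_sR_s$. The family $Q_s\circ\hat g_s$ has generator $(Q_s)_*w_s$, and we rename it $g_s$. It has the first three properties in \eqref{eq:good}, so it converges uniformly to a continuous map $g_*$.

To identify $g_*$, take $H_s=g\circ g_s^{-1}$ and $M_s$ as in \eqref{eq:rigid}. Both $\phi_s(0)$ and $\phi_s(M_s^{-1}(0))$ tend to $\phi_\infty(0)$, so $M_s^{-1}(0)\to0$ by \ref{P3}. Along a sequence, $M_s$ therefore converges to a rotation $Q$. By \eqref{eq:rigid} and the Poincar\'e inequality, along a further subsequence $H_s\to Q+c$ in $L^2$ for some constant vector $c$. Since $|H_s|=1$, we must have $c=0$. Consequently,
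$$\int|g-Q\circ g_*|^2J_g\,d\sigma=\lim\int|g-Q\circ g_s|^2\phi_s(0)^2\,d\sigma=\lim\int|H_s-Q|^2\,d\sigma=0.$$
The measure $J_g\sigma$ is positive on nonempty open sets, so $g=Q\circ g_*$. Replacing $g_s$ by $Q\circ g_s$ gives \eqref{eq:good}. We use this family from now on.

\medskip\noindent
\textit{Step 2:} We choose the field $U_s=V_s+W_s$.

For part (i) we take $W_s=0$. By Lemma \ref{lemma:strain},
\begin{align}\label{eq:strain1}
|\Sigma U_s|\leq\min\left\{1,\tfrac32m_s\right\}.
\end{align}

For part (ii), let $\rho$ be a smooth probability density supported in $(0,1)$, and put
$$\psi(t)=3\int_0^1\min\{1,e^{(t+u+3)/12}\}\rho(u)\,du.$$
This function is smooth, equals $3$ for $t\geq-3$, and is a multiple of $e^{t/12}$ for $t\leq-4$. Moreover,
\begin{align}\label{eq:psi}
0\leq\psi'\leq\psi/12\leq1/4\qquad\text{and}\qquad\min\{3,5e^{t/2}\}\leq\psi(t)\leq5e^{t/12}.
\end{align}
Let $\xi$ be the hyperbolic gradient of $\log\cosh d(0,\cdot)$. It points away from $0$, has length $\tanh d(0,\cdot)$, and has strain $\Sigma\xi(\theta)=1-\langle\xi,\theta\rangle_h^2\in[0,1]$. Define
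$$W_s=-\psi(\log m_s)\,\xi,$$
with the convention $\psi(-\infty)=0$. The function $m_s$ is either identically zero or smooth and positive. In the latter case $|\nabla\log m_s|_h\leq2$ by \ref{P2}, so
$$-\psi-2\psi'\leq\Sigma W_s\leq2\psi',$$
with $\psi$ and $\psi'$ evaluated at $\log m_s$. Where $\psi'\neq0$ we have $m_s\leq e^{-3}$, and hence $|\Sigma V_s|\leq1/2$. Together with Lemma \ref{lemma:strain} and \eqref{eq:psi}, this yields
\begin{align}\label{eq:strain2}
-4\leq\Sigma U_s\leq1\qquad\text{and}\qquad|\Sigma U_s|\leq8m_s^{1/12}.
\end{align}
In both cases the trajectories of $U_s$ are approximate trajectories. Let $G_s$ be the flow \eqref{eq:flow}.

\medskip\noindent
\textit{Step 3:} We let $s\to\infty$ and define $F$.

By \ref{P2}, $m_s(x)\leq4(1-|x|)^{-2}m_s(0)$. The Euclidean length of $W_s(x)$ is at most $5(1-|x|)m_s(x)^{1/12}$. With \eqref{eq:sup} and \eqref{eq:good}, this gives $\sup_{\overline\B}|U_s|=O(e^{-s/12})$. Therefore $G_s$ converges uniformly to a continuous map $G\colon\overline\B\to\overline\B$, and $G=g$ on $\Sp$.

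On each compact subset of $\B$, the spatial derivatives of $\log m_s$ of any given positive order are bounded independently of $s$. Hence every spatial derivative of $U_s$ is also $O(e^{-s/12})$ there. In the time variable $t=e^{-s/12}\in[0,1]$, the equation $z'=U_s(z)$ thus has a right side that is measurable in $t$ and locally bounded together with all its spatial derivatives. The usual theorems on existence, uniqueness, and smooth dependence apply at $t=0$.

It follows that for each $x\in\B$ exactly one trajectory $z_x(s)=G_s(y)$ tends to $x$ as $s\to\infty$. We put $F(x)=y$. Then $F$ is an orientation-preserving smooth diffeomorphism of $\B$ onto the open set $G^{-1}(\B)\subset\B$, with inverse $G$. In part (i) it preserves hyperbolic volume, by Lemma \ref{lemma:strain}.

If $G(\B)\subset\B$, then $G$ is a continuous bijection of $\overline\B$, and $F$ is a smooth extension of $f$. We verify this inclusion in Steps 5 and 6.

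\medskip\noindent
\textit{Step 4:} We prove the distortion bounds.

Fix $x\in\B$ and write $z=z_x$. By \eqref{eq:good},
$$\phi_T(z(T))=P(z(T),g_T(\cdot))\,\phi_T(0)\to\phi_\infty(x)\quad\text{as }T\to\infty.$$
So Lemma \ref{lemma:trap} applies for all large $T$ and gives
\begin{align}\label{eq:tail}
m_s(z(s))\leq C_2\eps_s(x)^2\leq e^{s(x)-s},\qquad s\geq s(x).
\end{align}
Let $\theta$ be a unit vector at $F(x)$, and let $\theta_s$ be the unit vector in the direction of $DG_s\theta$. The variational equation gives
$$\log|DF(x)^{-1}\theta|_h=\int_0^\infty\Sigma U_s(\theta_s)\,ds.$$
We split this integral at $s(x)$. In part (i), the estimates \eqref{eq:strain1}, \eqref{eq:tail}, and \eqref{eq:eps} give
$$\log L_F(x)\leq\log\big(1+B(\K(x)-1)\big)+\tfrac32\min\{1,C_2(\K(x)-1)\},$$
which implies \eqref{eq:main}. In part (ii), the estimates \eqref{eq:strain2} and \eqref{eq:tail} give
$$-4s(x)-96\leq\log|DF(x)^{-1}\theta|_h\leq s(x)+96.$$
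Since $e^{s(x)}\leq B\K(x)$, these are the stated bounds on $DF$. The bound on $K_F$ follows from $K_F\leq(\|DF\|_h\|(DF)^{-1}\|_h)^2$.

\medskip\noindent
\textit{Step 5:} We finish the proof of part (i).

Two truncation families that converge uniformly to $g$ differ by a path $\gamma_s\in\M$ tending to the identity, and their flows $G_s$ differ by the same path. Hence $G$ depends only on $g$. If $\gamma,\gamma'\in\M$, then $\gamma\circ g_s\circ\gamma'$ is a truncation family for $\gamma\circ g\circ\gamma'$ that converges to this map, and its flow is $\gamma\circ G_s\circ\gamma'$. This proves conformal naturality.

Assume \eqref{eq:divergence}, and suppose that $F(\B)\neq\B$. Let $y$ be a point of $\B\setminus F(\B)$ nearest to $F(0)$. The half-open geodesic segment from $F(0)$ to $y$ lies in $F(\B)$. Its image $\alpha$ under $G$ starts at $0$ and tends to $G(y)\in\Sp$. Since $L_F\leq C_0\K$,
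$$d(F(0),y)\geq\int_\alpha\frac{|dx|_h}{L_F(x)}\geq\frac1{C_0}\int_0^\infty\frac{dr}{\max\{\K(x):d(0,x)=r\}}=\infty,$$
a contradiction. Thus $G(\B)\subset\B$.

\medskip\noindent
\textit{Step 6:} We finish the proof of part (ii).

Suppose that $y\in\B$ and $G(y)=\zeta_0\in\Sp$, and put $z(s)=G_s(y)$. We will show that $z(s)$ stays near the hyperbolic convex hull of a finite set carried by the boundary flow.

The maps $g_s$, $0\leq s\leq\infty$, are surjective and equicontinuous. So we can choose a finite set $\Lambda\subset\Sp\setminus\{f(\zeta_0)\}$ so dense that its hyperbolic convex hull contains $y$, and the hyperbolic convex hull $\mathcal C_s$ of $g_s(\Lambda)$ contains $0$ for every $s$. Put $\delta(s)=\tanh d(z(s),\mathcal C_s)$. Then $\delta(0)=0$, and we claim that $\delta(s)\leq3/5$ for all $s$.

Let $\hat g_s=\gamma_s\circ g_s$ be the family centered at $z$. The map $k(x)=2x/(1+|x|^2)$ to the Klein model fixes $\Sp$, takes hyperbolic convex hulls to Euclidean ones, and satisfies $|k(x)|=\tanh d(0,x)$. Hence $\delta(s)$ is the Euclidean distance from $0$ to the polytope $\conv\hat g_s(\Lambda)$. In particular, $\delta$ is locally Lipschitz. The point $c=k(\gamma_s(0))$ belongs to this polytope, and $D\gamma_s\,\xi(z(s))$ is the Euclidean vector $-c/2$. By \eqref{eq:centered} and Lemma \ref{lemma:decomposition}, for a.e.\ $s$ we have
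$$\hat v_s(\zeta)=-\lambda c^T(\zeta)+R\zeta+w(\zeta),\qquad\lambda=\psi(\log m),\quad m=m_s(z(s)).$$
By \eqref{eq:psi},
\begin{align}\label{eq:drift}
\|w\|_\infty\leq\min\{3\pi/8,\,2\sqrt m\}\leq\tfrac{12}{25}\min\{3,\,5\sqrt m\}\leq\tfrac{12}{25}\lambda.
\end{align}

Fix such an $s$ at which $\delta$ is differentiable, $\delta=\delta(s)\in[3/5,4/5]$, and the points of $\hat g_s(\Lambda)$ move with velocity $\hat v_s$. Write the point of the polytope nearest to $0$ as a convex combination
$$\delta n=\sum_it_ia_i,\qquad|n|=1,\quad t_i>0,\quad a_i\in\hat g_s(\Lambda).$$
The polytope lies in the half-space $\langle\cdot,n\rangle\geq\delta$. Therefore $\langle a_i,n\rangle=\delta$ and $\langle c,n\rangle\geq\delta$. Using the same weights $t_i$ at later times gives an upper bound for $\delta$, so
$$\delta'(s)\leq\sum_it_i\langle\hat v_s(a_i),n\rangle.$$
The rotation contributes $\delta\langle Rn,n\rangle=0$. Next,
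$$\sum_it_i\langle c^T(a_i),n\rangle=\langle c,n\rangle-\delta\sum_it_i\langle c,a_i\rangle=(1-\delta^2)\langle c,n\rangle\geq\delta(1-\delta^2).$$
Finally, $w(a_i)$ is orthogonal to $a_i$, so $|\langle w(a_i),n\rangle|\leq\|w\|_\infty\sqrt{1-\delta^2}$. On $[3/5,4/5]$ we have $\delta\sqrt{1-\delta^2}\geq12/25$. Thus \eqref{eq:drift} gives
$$\delta'(s)\leq\sqrt{1-\delta^2}\left(\|w\|_\infty-\lambda\delta\sqrt{1-\delta^2}\right)\leq0.$$
This proves the claim.

By the claim, there are points of $\mathcal C_s$ at bounded hyperbolic distance from $z(s)$, and they also tend to $\zeta_0$. Applying $k$ and letting $s\to\infty$, we find that $\zeta_0\in\Sp\cap\conv g(\Lambda)=g(\Lambda)$. This contradicts the choice of $\Lambda$. Hence $G(\B)\subset\B$, and the theorem is proved.\qed

\section{Consequences and sharpness of the main theorem}\label{section:consequences}

We first derive the integrability statements of the introduction, and then give the examples.

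\subsection{Integrability of the distortion}

\begin{proof}[Proof of Theorem \ref{theorem:convex}]
Put $I=\int\Phi(K_f)\,d\sigma$. Convexity of $\Phi$ implies that $K_f\in L^1(\sigma)$. By Jensen's inequality and \ref{P2},
\begin{align}\label{eq:jensen}
\Phi(\K_f(x))\leq\int_\Sp\Phi(K_f)\,d\sigma_x\leq Ie^{2d(0,x)}.
\end{align}
Writing $1/a=\int_a^\infty t^{-2}\,dt$ and using Fubini's theorem and \eqref{eq:Phi}, we get
$$\int_0^\infty\frac{dr}{\Phi^{-1}(Ie^{2r})}=\frac12\int_{\Phi^{-1}(I)}^\infty\frac{\log(\Phi(t)/I)}{t^2}\,dt=\infty.$$
So \eqref{eq:divergence} holds, and the map $F$ of Theorem \ref{theorem:main}(i) is a smooth extension of $f$ with $L_F\leq C_0\K_f$. Now put $x=r\zeta$ in the first inequality of \eqref{eq:jensen} and integrate in $\zeta$. The conclusion follows because $\int P(r\zeta,\zeta')^2\,d\sigma(\zeta)=1$ for every $\zeta'\in\Sp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:david}]
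Apply Theorem \ref{theorem:convex} with $\Phi(t)=e^{pt}$. Then $e^{qL_F}\in L^1(\B)$ for $q=p/C_0$, and \eqref{eq:jensen} gives
$$L_F(x)\leq C_0p^{-1}\big(2d(0,x)+\log I\big).$$
Since $F$ preserves hyperbolic volume, $K_F^{1/3}\leq L_F$. In Euclidean terms this reads $\|DF\|\leq L_FJ_F^{1/3}$. As $J_F\in L^1(\B)$ and $L_F$ is integrable to every power, H\"older's inequality shows that $F\in W^{1,r}(\B)$ for all $1\leq r<3$. Reflection in $\Sp$ is an isometry of the spherical metric. The reflected map is continuous and lies in $W^{1,r}$ on both sides of $\Sp$, hence on the whole $3$-sphere. Its dilatation is invariant under the reflection.
\end{proof}

\subsection{Examples}

The examples are radial maps. The obstruction in part (ii) is of the same kind as the estimate of Herron and Koskela \cite{HeK} for the modulus of continuity of the inverse of a map with exponentially integrable distortion.

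\begin{proof}[Proof of Theorem \ref{theorem:sharp}]
We use the upper half-space model, with base point $o=(0,0,1)$.

For (i), let $f(z)=z|z|^{K-1}$, and let $F$ be a smooth extension with $L=\sup L_F<\infty$. By the Morse lemma, $F$ takes the center of the ideal triangle $(0,r,\infty)$ to within bounded distance of the center of $(0,r^K,\infty)$. Hence $K\log r\leq L\log r+O(1)$ as $r\to\infty$, and $L\geq K$.

For (ii), let $f(z)=(z/|z|)\exp(-\log^2|z|)$ for $0<|z|\leq1/e$, and let $f$ be the identity elsewhere. In this disk $K_f(z)=2\log(1/|z|)$, so $f$ is a David homeomorphism. Let $F$ be a homeomorphic extension of finite distortion, and put $u=-\log|F|$.

Write $x=e^{-t}\omega$, where $t\in\R$ and $\omega$ lies in the upper unit hemisphere $\Sp_+$. Both in the source and in the target we use the product metric of $\R\times\Sp_+$, which is conformal to the Euclidean one. Then $|\nabla u|^3\leq K_FJ_F$, and $u=t^2$ on $[1,\infty)\times\partial\Sp_+$. Let $N\geq1$ be the maximum of $u$ on $\{t=1\}$. For large $T$ put
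$$u_T=\min\{\max\{u,N\},T^2\},\qquad Z_T=(1,T+1)\times\Sp_+,\qquad Y_T=(T,T+1)\times\Sp_+.$$
Below, the constants $c,C>0$ do not depend on $T$. The integral of $J_F$ over $\{N<u<T^2\}$ is at most $2\pi T^2$. By H\"older's inequality, for $Z=Z_T$ or $Z=Y_T$,
\begin{align}\label{eq:holder}
\int_Z|\nabla u_T|^{5/2}\leq CT^{5/3}\left(\int_ZK_F^5\right)^{1/6}.
\end{align}
We have $u_T=T^2$ on the boundary of each hemisphere $\{t\}\times\Sp_+$ with $T<t<T+1$. If $u_T\leq T^2/2$ somewhere on each of these hemispheres, then Morrey's inequality in dimension two gives
\begin{align}\label{eq:morrey}
\int_{Y_T}|\nabla u_T|^{5/2}\geq cT^5.
\end{align}

Suppose first that $F$ is a smooth extension with $L_F(x)=o(d(o,x))$. The function $\log|x|$ is $1$-Lipschitz in the hyperbolic metric, so $u=o(t^2)$ along the vertical axis. Thus \eqref{eq:morrey} holds for large $T$. On $Y_T$ we have $d(o,x)\leq T+1+\log(2/\omega_3)$, and the last term is integrable to every power. Since $K_F\leq L_F^4$, we get $\int_{Y_T}K_F^5=o(T^{20})$. Then the right side of \eqref{eq:holder} for $Z=Y_T$ is $o(T^5)$, contradicting \eqref{eq:morrey}.

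Suppose next that $\exp(qK_F^\beta)$ is integrable in the ball model, and hence on bounded subsets of the half-space. Either \eqref{eq:morrey} holds, or $u_T>T^2/2$ on one of the hemispheres above. In the second case we apply H\"older's inequality along the lines $\omega=\mathrm{const}$. In both cases,
$$\int_{Z_T}|\nabla u_T|^{5/2}\geq cT^{7/2}.$$
By \eqref{eq:holder}, the mean of $K_F^5$ over $Z_T$ is at least $cT^{10}$. On the other hand, the product measure is $|x|^{-3}dx$, so the mean of $\exp(qK_F^\beta)$ over $Z_T$ is at most $Ce^{3T}$. The function $v\mapsto\log^{5/\beta}(A+v)$ is concave on $[0,\infty)$ when $A$ is large. By Jensen's inequality, the mean of $K_F^5$ is therefore at most $CT^{5/\beta}$. Letting $T\to\infty$ gives $\beta\leq1/2$.
\end{proof}

\end{document}
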